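\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dynprop}{\ensuremath{\mathrm{DynPROP}}\xspace}
\newcommand{\dynpre}{\ensuremath{\mathrm{DynPROP}(\mathrm{Rel},\mathrm{Rel})}\xspace}
\newcommand{\Dyn}{\mathrm{Dyn}}
\newcommand{\ACC}{\mathrm{ACC}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\reset}{\mathrm{reset}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\eps}{\varepsilon}

\title{The Dynamic Complexity of Regular Languages:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gelade, Marquardt and Schwentick proved that quantifier-free updates can
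maintain a string language if and only if it is regular, and that precomputed
relations do not change this. This paper gives a short proof of their theorem.
The lower bound compares finitely many runs on one universe, and colors each
small set of positions by a pair of runs that agree on it. It needs no types,
no indiscernible sets and no automaton construction, and it never inspects the
precomputed relations. It also bounds the size of the minimal automaton in
terms of the updatable relations alone, even for non-uniform programs.
\end{abstract}

\section{Introduction}

When a string is edited one position at a time, it can be much easier to keep
track of its membership in a language than to decide membership afresh. In the
framework of Patnaik and Immerman~\cite{PI97}, this is done by a \emph{dynamic
program}, which stores auxiliary relations and redefines them by logical
formulas after each edit. Allowing only quantifier-free formulas gives the
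class \dynprop, first studied by Hesse~\cite{Hesse03}.

Gelade, Marquardt and Schwentick~\cite{GMS} determined the power of this class
on strings: it contains the regular languages and no others, even if arbitrary
relations may be precomputed. The harder half is to show that a maintainable
language is regular. Their proof turns the program into a finite automaton.
It shows that the untouched positions remain indiscernible, that the types of
long tuples of such positions are determined by those of short tuples, and
that an insertion acts on types independently of the position and of the
universe. It then singles out the allowed types, checks that they are closed
under transitions, and verifies the resulting automaton. To handle
precomputation, the construction is carried out a second time, inside a set
that Ramsey's theorem makes indiscernible.

All of this serves to make \emph{different} tuples of positions behave alike.
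We avoid it by comparing only the \emph{same} tuple in different runs. The runs
share their universe, and therefore their order and precomputed relations, so
these never have to be analyzed. The paper contains the following.
\begin{itemize}
\item We prove the full theorem. The lower bound is a single short argument
  that covers programs with and without precomputation. Its only outside
  ingredients are Ramsey's theorem and the Myhill--Nerode theorem.
  (Section~\ref{sec:reg})
\item We note that the same argument applies when the update formulas, and the
  number and arities of the precomputed relations, vary with the size of the
  universe. It also covers the alternative semantics of~\cite{GMS} for
  languages with a neutral letter. (Section~\ref{sec:var})
\end{itemize}

\noindent{\bf Related work.}
The theorem, the program for the upper bound, and the idea of combining
left-to-right insertions with Ramsey's theorem are all from~\cite{GMS}, whose
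arXiv version is the one described above. We phrase the upper bound with
monoids, as Barloy, Tschirbs, Vortmeier and Zeume~\cite{BTVZ26} do in their
study of unary auxiliary relations. Our Lemma~\ref{lem:agree} is the simplest
case of the \emph{substructure lemma}~\cite{GMS,ZS15}, the case in which the
isomorphism is the identity. Confusing two runs by means of that lemma is the
standard way to prove lower bounds for individual
problems~\cite{GMS,ZS15,Zeume17,BTVZ26}, often after Ramsey's theorem has been
used to make a structure homogeneous. In communication complexity,
Chattopadhyay et al.~\cite{CKKSTT07} used Ramsey theory to prove an analogous
regularity theorem for languages with a neutral letter. The contribution of
the present paper is the proof of Proposition~\ref{prop:lower}, in which the
colors are pairs of runs. We have not found this argument in the literature.

\section{Definitions}\label{sec:defs}

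We work in the model of~\cite{GMS}. Fix a finite alphabet $\Sigma$. A
\emph{word structure} $W$ of size $n$ has the \emph{positions} $1,\dots,n$ as
its universe, their order $<$, and pairwise disjoint unary relations
$R_\sigma$ for $\sigma\in\Sigma$. The \emph{label} $W(i)$ is $\sigma$ if
$i\in R_\sigma$, and is the empty word $\eps$ if $i$ lies in no $R_\sigma$.
The structure represents $\word(W)=W(1)\cdots W(n)$.

\subsection{Dynamic Programs and Complexity Classes}

\noindent{\it Updates.}
For $\sigma\in\Sigma\cup\{\eps\}$, the \emph{update} $\ins_\sigma(i)$ sets the
label of position $i$ to $\sigma$. Thus $\ins_\eps(i)$ is the operation called
$\reset(i)$ in~\cite{GMS}. The \emph{dynamic language} $\Dyn(L)$ consists of
the non-empty update sequences that lead from an unlabeled structure to one
representing a word of $L$.
\medskip

\noindent{\it Programs.}
A \emph{program} $P$ has finitely many \emph{auxiliary} relation symbols,
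including a $0$-ary symbol $\ACC$, and finitely many \emph{built-in} relation
symbols. There are no function or constant symbols. A \emph{state} is a word
structure together with interpretations of these symbols. For every auxiliary
symbol $R$ and every $\sigma\in\Sigma\cup\{\eps\}$, the program has a
quantifier-free formula $\phi^R_\sigma(y;\bar x)$, which may use equality and
all relations of the state. The update $\ins_\sigma(i)$ takes a state $S$ to
the state in which position $i$ is relabeled and each auxiliary relation $R$
is replaced by $\{\bar j\mid S\models\phi^R_\sigma(i;\bar j)\}$. Built-in
relations are never changed.

In the \emph{initial state} $E'_n$ of size $n$, all labels are $\eps$ and all
auxiliary relations are empty. The built-in relations of $E'_n$ are the
precomputation. They may depend on $n$ in an arbitrary way.

\begin{definition}
A program \emph{recognizes} $\Dyn(L)$ if, for every $n$ and after every
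non-empty sequence of updates applied to $E'_n$, $\ACC$ holds exactly when the
represented word is in $L$. The class \dynpre consists of the dynamic
languages recognized by programs, and \dynprop of those recognized by programs
without built-in symbols.
\end{definition}

\subsection{Two Classical Theorems}

\noindent{\it The Myhill--Nerode theorem}~\cite{Nerode58}.
A word $z$ \emph{separates} $u$ and $u'$ if exactly one of $uz$ and $u'z$ is
in $L$. If no deterministic finite automaton (DFA) with at most $c$ states
accepts $L$, then there are $c+1$ words any two of which are separated by some
word.
\medskip

\noindent{\it Ramsey's theorem}~\cite{Ramsey30}.
For all $m\ge k\ge1$ and $r\ge1$ there is an $N$ such that, whenever the
$k$-element subsets of a set of size at least $N$ are colored with $r$ colors,
there is an $m$-element subset all of whose $k$-element subsets have the same
color.

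\section{Dynamic Complexity of Regular Languages}\label{sec:reg}

We begin with the upper bound. The program is that of~\cite{GMS}, except that
we represent the identity of the monoid by the absence of a tuple. This
removes the need for an initialization step.

\begin{proposition}\label{prop:upper}
If $L$ is regular, then $\Dyn(L)\in\dynprop$.
\end{proposition}

\begin{proof}
Write $L=h^{-1}(H)$, where $h:\Sigma^*\to M$ is a morphism to a finite monoid,
such as the transition monoid of a DFA for $L$, and $H\subseteq M$. For
$0\le i<j\le n+1$ let
\[
  v(i,j)=h\big(W(i+1)\cdots W(j-1)\big).
\]
The update $\ins_\sigma(y)$ changes $v(i,j)$ to $v(i,y)\,h(\sigma)\,v(y,j)$ if
$i<y<j$, and leaves it unchanged otherwise.

For each $g\in M\setminus\{1\}$, the program stores the following relations on
$\{1,\dots,n\}$:
\begin{gather*}
  A_g=\{(i,j)\mid i<j,\ v(i,j)=g\},\\
  I_g=\{j\mid v(0,j)=g\},\qquad F_g=\{i\mid v(i,n+1)=g\}.
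\end{gather*}
Initially $v$ is constantly $1$, so these relations are empty, as required.
Let $A_1(x,x')$ abbreviate $\bigwedge_{g\ne1}\neg A_g(x,x')$, and define
$I_1$ and $F_1$ likewise. With $p,q$ ranging over $M$, the rule for $v$ becomes
\begin{align*}
\phi^{A_g}_\sigma(y;x,x') &\equiv
  \big(\neg(x<y<x')\wedge A_g(x,x')\big)\\
  &\qquad\vee
  \Big(x<y<x'\wedge\bigvee_{p\,h(\sigma)\,q=g}A_p(x,y)\wedge A_q(y,x')\Big),\\
\phi^{I_g}_\sigma(y;x) &\equiv
  \big(x\le y\wedge I_g(x)\big)\vee
  \Big(y<x\wedge\bigvee_{p\,h(\sigma)\,q=g}I_p(y)\wedge A_q(y,x)\Big),\\
\phi^{F_g}_\sigma(y;x) &\equiv
  \big(y\le x\wedge F_g(x)\big)\vee
  \Big(x<y\wedge\bigvee_{p\,h(\sigma)\,q=g}A_p(x,y)\wedge F_q(y)\Big),\\
\phi^{\ACC}_\sigma(y) &\equiv
  \bigvee_{p\,h(\sigma)\,q\in H}I_p(y)\wedge F_q(y).
\end{align*}
The last formula says that the new value of $v(0,n+1)$ is in $H$, that is,
that the new word is in $L$.
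\end{proof}

For the converse we need one fact about quantifier-free formulas. Two states
of the same size \emph{agree on} a set $Y$ of positions if each relation
contains the same tuples over $Y$ in both. This includes the $0$-ary
relations, so such states give the same value to $\ACC$.

\begin{lemma}\label{lem:agree}
If two states agree on $Y$, they still agree on $Y$ after the same update at a
position of $Y$ is applied to both.
\end{lemma}

\begin{proof}
The labels change in the same way in both states, and the order and the
built-in relations do not change. If $i$ and the entries of $\bar j$ lie in
$Y$, then $\phi^R_\sigma(i;\bar j)$ is a Boolean combination of atoms with all
arguments in $Y$. It therefore has the same value in both states.
\end{proof}

The idea of the lower bound is already visible for unary relations.

\begin{example}
Suppose that a program for $\{a^ib^i\mid i\ge0\}$ has $t$ auxiliary relations,
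all of arity at most one, and let $c=2^t$. In $c+1$ separate runs of the same
size, write $a^0,\dots,a^c$ at the left end. At any one position further
right, the auxiliary relations can take only $c$ combinations of values, so
two of the runs agree there. If the universe is large, one and the same pair
of runs, say those for $a^i$ and $a^j$ with $i<j$, agrees at $c$ positions.
Now write $b^i$ on these positions in both runs. By Lemma~\ref{lem:agree}, the
program gives the same answer for $a^ib^i$ and $a^jb^i$, so it is wrong on one
of them.
\end{example}

For arity $k$, single positions become $k$-element sets, and the second use of
the pigeonhole principle becomes Ramsey's theorem.

\begin{proposition}\label{prop:lower}
Let $P$ be a program, possibly with built-in relations, that recognizes
$\Dyn(L)$. Let its auxiliary relations have arities $r_1,\dots,r_t\le k$,
where $k\ge1$. Then $L$ is accepted by a DFA with at most
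$c=2^{k^{r_1}+\dots+k^{r_t}}$ states.
\end{proposition}

\begin{proof}
Suppose not. By the Myhill--Nerode theorem there are words $u_0,\dots,u_c$
and, for all $i<j$, a word $z_{ij}$ separating $u_i$ and $u_j$. Choose
$\ell\ge1$ and $m\ge k$ with $|u_i|\le\ell$ and $|z_{ij}|\le m$ for all $i<j$
and all $u_i$. Take $N$ from Ramsey's theorem for $m$, $k$ and
$\binom{c+1}{2}$ colors, and fix any $n\ge\ell+N$.

For $0\le i\le c$, let $S_i$ be the state reached from $E'_n$ by the $\ell$
updates that write $u_i$, padded with $\eps$, on positions $1,\dots,\ell$.
These $c+1$ states have the same order and the same built-in relations, and
they are unlabeled on $X=\{\ell+1,\dots,n\}$. On $X$ they can thus differ only
in their auxiliary relations.

On a $k$-element set $K\subseteq X$, there are only $c$ ways to interpret the
auxiliary symbols. Hence $S_i$ and $S_j$ agree on $K$ for some $i<j$.
\emph{Color $K$ with such a pair $(i,j)$.} Ramsey's theorem gives a set
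$Y\subseteq X$ of size $m$ whose $k$-element subsets all have the same color
$(i,j)$. Every tuple over $Y$ of length at most $k$ lies within one of these
subsets, so $S_i$ and $S_j$ agree on $Y$.

Now write $z_{ij}$ on the first $|z_{ij}|$ positions of $Y$, by the same
updates in both states. By Lemma~\ref{lem:agree}, the resulting states give
the same value to $\ACC$. But they represent $u_iz_{ij}$ and $u_jz_{ij}$, and
exactly one of these words is in $L$. This is a contradiction.
\end{proof}

\begin{remark}
The set $Y$ need not be indiscernible in any state. Both $S_i$ and $S_j$ may
be arbitrarily irregular on $Y$, as long as they coincide there. This is why
the built-in relations affect neither $c$ nor the number of colors.
\end{remark}

The theorem of Gelade, Marquardt and Schwentick follows.

\begin{theorem}[\cite{GMS}]\label{thm:main}
For every language $L\subseteq\Sigma^*$, the following three statements are
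equivalent:
\begin{enumerate}
\item $L$ is regular;
\item $\Dyn(L)\in\dynprop$;
\item $\Dyn(L)\in\dynpre$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} gives $(1)\Rightarrow(2)$, the implication
$(2)\Rightarrow(3)$ holds by definition, and Proposition~\ref{prop:lower}
gives $(3)\Rightarrow(1)$.
\end{proof}

\section{Variations}\label{sec:var}

\noindent{\it Non-uniform Programs.}
The lower bound uses just one universe size, so nothing has to be assumed
about how different sizes are related.

\begin{proposition}
Fix auxiliary symbols, and let $c$ be as in Proposition~\ref{prop:lower}.
Suppose that for infinitely many $n$ there are a program $P_n$ with these
auxiliary symbols and an unlabeled state of size $n$, from which $P_n$ answers
membership in $L$ correctly after every non-empty sequence of updates at
strictly increasing positions. The formulas, the built-in symbols and their
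arities, and the initial auxiliary and built-in relations may all depend on
$n$. Then $L$ is accepted by a DFA with at most $c$ states.
\end{proposition}

\begin{proof}
In the proof of Proposition~\ref{prop:lower}, the numbers $\ell$ and $N$ are
chosen from $L$, $k$ and $c$ alone. Take $n\ge\ell+N$ among the given sizes,
use $P_n$ and the given state in place of $P$ and $E'_n$, and perform all
updates from left to right.
\end{proof}

\noindent{\it Alternative Semantics.}
In a second semantics considered in~\cite{GMS}, every position initially
carries a fixed letter $a\in\Sigma$, and $\ins_\eps$ is not available. The
letter $a$ is \emph{neutral} for $L$ if $uu'\in L\Leftrightarrow uau'\in L$
for all words $u,u'$. The following result of~\cite{GMS} also follows from the
proofs above.

\begin{proposition}[\cite{GMS}]
If the initial letter $a$ is neutral for $L$, then the equivalences of
Theorem~\ref{thm:main} hold in the alternative semantics.
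\end{proposition}

\begin{proof}
In Proposition~\ref{prop:upper}, let $h$ be the syntactic morphism of $L$.
Then $h(a)=1$, so the empty auxiliary relations are correct initially. In
Proposition~\ref{prop:lower}, pad with $a$ instead of $\eps$. The states $S_i$
again have identical labels on $X$. The two final words are $u_iz_{ij}$ and
$u_jz_{ij}$ with extra letters $a$ inserted, so exactly one of them is in $L$.
\end{proof}

\section{Conclusion}

A quantifier-free program that is given more prefixes than it has local
configurations must confuse two of them on a large set of positions. This one
observation yields the lower bound for all non-regular languages, with or
without precomputation. It leaves two questions untouched.
\begin{itemize}
\item The universe in our proof is as large as a Ramsey number for
  $k$-element sets. Is this necessary? More precisely, if the number of
  $k$-ary auxiliary relations may grow with $n$, how slowly can it grow while
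  a non-regular language is maintained?
\item With built-in successor, predecessor and minimum functions,
  Lemma~\ref{lem:agree} fails, and the Dyck language with one kind of brackets
  becomes maintainable~\cite{GMS}. Can a comparison of runs decide the case of
  two kinds of brackets, which was raised in~\cite{GMS}?
\end{itemize}

\end{document}
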